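\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz-cd,hyperref}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{lemma*}{Lemma}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\S}{\mathbb S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Fbar}{\overline{\mathbb F}_p}
\newcommand{\m}{\mathfrak m}
\newcommand{\sm}{\wedge}
\newcommand{\MUbar}{\overline{MU}}
\newcommand{\Ebar}{\overline E}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Pts}{Pts}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
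\DeclareMathOperator*{\colim}{colim}

\title[Cochain algebras at finite height]{Cochain Algebras at Finite Height and the Failure of Mandell's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the cochain models of Sullivan and Mandell have no analogue at any finite chromatic height $n \ge 2$: at every prime, no $E_\infty$ cochain theory which inverts $K(n)$--equivalences is fully faithful on $K(n)$--local spaces, however highly connected. At odd primes and at all large heights prime to the condition $(p-1) \mid n$, we also construct finite complexes which have equivalent $K(n)$--local $E_\infty$ cochain algebras but are not $K(n)$--equivalent. Both results come from a finite tower for the stable space of points of a cochain algebra.
\end{abstract}

\maketitle

\section{Introduction}

An $E_\infty$--ring spectrum $A$ attaches to each space $X$ a commutative $A$--algebra of cochains, \[A^X := F(\Sigma^\infty_+ X, A).\] For a well-chosen $A$, this algebra remembers everything about $X$ that is invariant under $A$--cohomology equivalence. Sullivan proved this rationally and Mandell proved it $p$--adically, and in chromatic terms these are the cases of height $0$ and height $\infty$. Figure~\ref{KnownFig} lists them together with some related results.

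\begin{figure}[h]
\begin{center}
\begin{tabular}{@{}ll@{}} \toprule
coefficients & behavior of cochains \\ \midrule
$H\Q$ & fully faithful on rational nilpotent spaces of finite type~\cite{Sullivan} \\
$H\Fbar$ & fully faithful on $p$--complete nilpotent spaces of finite type~\cite{MandellP} \\
$H\Z$ & a complete invariant of nilpotent spaces of finite type~\cite{MandellZ} \\
$K(1)$--local & model the $K(1)$--localizations of certain infinite loopspaces~\cite{French} \\
$K(n)$--local & recover the $K(n)$--local Bousfield--Kuhn functor of spheres~\cite{BR} \\
\bottomrule
\end{tabular}
\end{center}
\caption{Some known cochain models}\label{KnownFig}
\end{figure}

The last two rows suggest that the heights in between should have such a theorem as well. This is the finite-height case of the general modeling question raised by Behrens and Rezk~\cite[Sections 2 and 4]{BRSurvey}, and it comes in a strong and a weak form. Is there a ring whose cochains embed the $K(n)$--local spaces fully faithfully? If not, do $K(n)$--local cochains at least determine the $K(n)$--local homotopy type? In either form one should be prepared to restrict to highly connected finite complexes, and to enlarge the coefficients, as Mandell must do in passing from $\F_p$ to $\Fbar$.

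We answer both questions in the negative. The strong form fails at every prime and at every height above one.

\begin{theorem*}[Corollary~\ref{NoModel}]
Let $2 \le n < \infty$, and let $H$ be one of $K(n)$, $T(n)$, or $E(n)$. Let $A$ be any $E_\infty$--ring whose cochains invert $H$--equivalences of spaces. Then for every $d$, the functor $X \mapsto A^X$ fails to be fully faithful on the homotopy category of $H$--localizations of $d$--connected finite complexes. If $K(n)_* A \ne 0$, it is not full.
\end{theorem*}

\noindent In particular, this rules out the $K(n)$--local sphere $\S_{K(n)}$ and every Lubin--Tate theory of height $n$. A failure of fullness is sometimes harmless: integral cochains are not full, and yet they classify spaces. Our second theorem shows that the chromatic situation is worse.

\begin{theorem*}[Theorem~\ref{SameCochains}]
Let $p$ be odd, and suppose that either
\begin{enumerate}
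\item $p \le n$ and $n^2 + n < 2(p-1)^2$, or
\item $n > 5(p-1)$ and $(p-1) \nmid n$.
\end{enumerate}
Then there are finite complexes $X$ and $Y$, as highly connected as desired, which are not $K(n)$--equivalent but admit an equivalence of $E_\infty$--rings \[\S_{K(n)}^X \simeq \S_{K(n)}^Y.\]
\end{theorem*}

\noindent The first case includes $n = p$ for every $p \ge 5$. There $X$ is a two-cell complex with attaching map $\beta_1^{(p-1)^2}$, and $Y$ is a wedge of two spheres. By base change, the same complexes serve for every $K(n)$--local ring of coefficients. By duality, the two theorems apply equally to the $E_\infty$--coalgebras $L_{K(n)} \Sigma^\infty_+ X$.

Our method is to treat $A^X$ as the ring of functions on an affine scheme and to study the space of points of that scheme. As $X$ runs through the spheres, these spaces assemble into a spectrum $\Gamma_A$, and a map $\S \to \Gamma_A$ compares stable maps of spaces with stable maps of algebras. We reach $\Gamma_A$ through the following statement.

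\begin{lemma*}[Theorem~\ref{Tower}]
If $A$ is $L_n^f$--local, then $\Gamma_A$ has a natural finite tower with layers $\Lambda_0 = A, \Lambda_1, \ldots, \Lambda_n$. The layer $\Lambda_j$ is a retract of a shift of the geometric $(\Z/p)^j$--fixed points of Borel $A$--theory, and it is $K(i)$--acyclic for $i > n - j$.
\end{lemma*}

\noindent At height $n$ only the layer $A$ is visible, and nothing goes wrong. However, a $K(n)$--equivalence of \emph{spaces} is also an equivalence at the lower positive heights, and there the higher layers intervene. At height $n-1$, the layer $\Lambda_1$ contributes a class of odd degree, which gives the first theorem. At heights divisible by $p-1$, the sphere carries classes whose Adams--Novikov filtration is too large for the tower to support, which gives the second. We borrow the use of $\beta_1^{(p-1)^2}$ for separating two heights from~\cite{OpenAI}, where it disproves weak chromatic splitting at heights $p$ and $p+1$. That result concerns underlying spectra, whereas we must trivialize an attaching map compatibly with the entire $E_\infty$ structure.

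\subsection{Conventions}

We fix a prime $p$, and spectra are $p$--local unless we say otherwise. An $E_\infty$--ring $A$ has \textit{height at most $n$} if it is $L_n^f$--local, i.e., if $A \sm F \simeq 0$ for every $K(n)$--acyclic finite spectrum $F$. It has \textit{height $n$} if moreover $K(n)_* A \ne 0$. We write $\MUbar$ for the fiber of $\S \to MU$, and a map to $\S$ has \textit{Adams--Novikov filtration at least $N$} if it lifts to $\MUbar^{\sm N}$. The unreduced suspension of a space or poset $T$ is $T^\diamond$.

\section{The points of a cochain algebra}

\subsection{Motivation: stable maps of cochain algebras}

Any question about the cochain functor can be turned into a question about its adjoint.

\begin{definition}
The \textit{space of points} of $A^X$ is the space of commutative $A$--algebra maps \[\Pts_A(X) := \Map_{\mathrm{CAlg}_A}(A^X, A).\] Evaluation gives a natural map $\eta\colon X \to \Pts_A(X)$.
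\end{definition}

A map $Y \to \Pts_A(X)$ is the same as an algebra map $A^X \to A^Y$, and under this correspondence $\eta f$ becomes $f^*$. When $X$ is a pointed finite complex, we have $A^X \simeq A \sm (\S \vee DX)$, where the Spanier--Whitehead dual $DX$ is a nonunital $E_\infty$--ring. Hence $\Pts_A(X)$ is the space of nonunital $E_\infty$--maps $DX \to A$, pointed by the zero map. Since we want conclusions which survive arbitrary connectivity hypotheses, we stabilize.

\begin{definition}
For a reduced functor $G$ from pointed finite complexes to pointed spaces, set $\partial G := \colim_k \Sigma^{-k} \Sigma^\infty G(S^k)$. The \textit{spectrum of points} is \[\Gamma_A := \partial \Pts_A,\] and we again write $\eta\colon \S \to \Gamma_A$ for the map induced by evaluation.
\end{definition}

\begin{remark}\label{DerivativeFacts}
The equivalence $\Omega^\infty \Sigma^k \partial G \simeq \colim_j \Omega^j G(S^{k+j})$ has several consequences that we use freely. The operation $\partial$ preserves fiber sequences, and it inverts any transformation which is an equivalence on odd spheres. If $G = \Omega^\infty G'$, then $\partial G \simeq \colim_k \Sigma^{-k} G'(S^k)$. Finally, for a pointed finite complex $Y$, \[[\Sigma^\infty Y, \Sigma^k \partial G] \cong \colim_j\, [\Sigma^j Y, G(S^{k+j})].\]
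\end{remark}

The following theorem is the reason that heights below $n$ bear on our questions.

\begin{theorem}[{Bousfield~\cite[Theorem 1.1]{Bousfield}, see also Wilson~\cite{Wilson}}]\label{BousfieldThm}
A $K(n)$--equivalence of spaces is a $K(i)$--equivalence for $1 \le i \le n$. \qed
\end{theorem}

\subsection{The filtration by arity}

A map of algebras can be built by first choosing a map of spectra and then making it respect the $m$--ary operations, one value of $m$ at a time. We record this as a cell structure on the source, whose effect on Andr\'e--Quillen homology is a version of Kuhn's filtration~\cite{KuhnMcCord, BR}. Write $\Sym$ for the free nonunital $E_\infty$--ring functor and $\Pi_m$ for the poset of proper nontrivial partitions of an $m$--element set.

\begin{lemma}\label{ArityCells}
A nonunital $E_\infty$--ring $B$ is naturally the colimit of a sequence $\Sym(B) = B_1 \to B_2 \to \cdots$ with natural pushout squares
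\begin{center}
\begin{tikzcd}
\Sym(\Sigma^{-1} C_m(B)) \arrow{r} \arrow{d} & B_{m-1} \arrow{d} \\
0 \arrow{r} & B_m,
\end{tikzcd}
\end{center}
where $C_m(B) \simeq (\Sigma \Pi_m^\diamond \sm B^{\sm m})_{h\Sigma_m}$ naturally in $B$.
\end{lemma}
\begin{proof}
We work in increasingly filtered spectra under Day convolution. Write $W(m)$ for the filtered spectrum which is zero in filtrations below $m$ and is constantly $W$ from $m$ onward. The object $\S(1)$ is a nonunital commutative algebra, and hence so is $B(1) = B \sm \S(1)$.

We construct filtered algebras $\widetilde B_m \to B(1)$ which are equivalences in filtrations at most $m$, starting from $\widetilde B_0 = 0$. Given $\widetilde B_{m-1}$, let $C_m$ be the cofiber of $\widetilde B_{m-1} \to B(1)$ in filtration $m$. There is a tautological map $\Sigma^{-1} C_m(m) \to \widetilde B_{m-1}$ with a nullhomotopy in $B(1)$, and we let $\widetilde B_m$ be its cofiber in nonunital algebras. In the bar construction computing this pushout, every product involving the new cell has filtration greater than $m$. Through filtration $m$, the algebra $\widetilde B_m$ therefore agrees with the cofiber in filtered spectra, and hence with $B(1)$. Forgetting the filtrations is symmetric monoidal and preserves colimits, so it produces the algebras $B_m$, with $C_1 = B$.

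To identify $C_m$, pass instead to associated gradeds. The algebra $\gr B(1)$ is built from one free cell $C_m$ in each weight $m$, so $C_m$ is the weight $m$ part of its derived indecomposables. On the other hand, $\gr B(1)$ is concentrated in weight $1$, so it is the trivial algebra on $B$. Its derived indecomposables are obtained by applying to $B$ the bar construction of the commutative operad, whose $m$\textsuperscript{th} term is $\Sigma^\infty \Sigma \Pi_m^\diamond$ for $m \ge 2$~\cite{Ching}.
\end{proof}

\subsection{Computation in the case of an odd sphere}

For the dual of an odd sphere, nearly all of these cells disappear. Let $V_j = (\Z/p)^j$, let $\Aff_j = V_j \rtimes GL_j(\F_p)$ act on the set $V_j$, and let $T_j$ be the poset of proper nontrivial subgroups of $V_j$. Partitioning into cosets gives an $\Aff_j$--equivariant map $T_j \to \Pi_{p^j}$, and so a natural map
\begin{equation}\label{TitsMap}
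(\Sigma T_j^\diamond \sm B^{\sm p^j})_{h\Aff_j} \to C_{p^j}(B).
\end{equation}

\begin{theorem}[Arone--Dwyer, Arone--Mahowald]\label{OddSpheres}
Let $B = DS^k$, with $k$ odd and positive.
\begin{enumerate}
\item If $m$ is not a power of $p$, then $C_m(B) \simeq 0$.
\item The map \eqref{TitsMap} is an equivalence for $j \ge 1$.
\item If $j > n$, then $C_{p^j}(B)$ is $L_n^f$--acyclic.
\end{enumerate}
\end{theorem}
\begin{proof}
The first two statements hold on mod $p$ homology by~\cite[Theorem 1.1]{AD}. By the Thom isomorphism, that result depends only on the parity of the sphere, so it applies to negative spheres too. All of the spectra are bounded below and of finite type, so this suffices.

For the third, put $m = p^j$ and let $\partial_m$ be the dual of $\Sigma \Pi_m^\diamond$. By~\cite{AM}, the Goodwillie layer $\mathbb D = (\partial_m \sm S^{km})_{h\Sigma_m}$ is $T(i)$--acyclic for $0 \le i < j$. For any $T(i)$--local spectrum $Z$, Kuhn's Tate vanishing theorem~\cite{KuhnTate} gives \[F(C_m(B), Z) \simeq (\partial_m \sm S^{km} \sm Z)^{h\Sigma_m} \simeq L_{T(i)}(\mathbb D \sm Z) \simeq 0.\] Thus $C_m(B)$ is $T(i)$--acyclic for $0 \le i \le n$.
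\end{proof}

\subsection{The stable tower}

We now name the stabilizations of the surviving layers. Write $\rho_j$ for the reduced real permutation representation of $\Aff_j$ on the set $V_j$.

\begin{definition}
For a spectrum $A$, put $\Lambda_0(A) = \Phi_0(A) = A$, and for $j \ge 1$ put
\begin{align*}
\Lambda_j(A) & := \colim_k F(\Sigma T_j^\diamond, S^{k\rho_j} \sm A)^{h\Aff_j}, &
\Phi_j(A) & := \colim_k\, (S^{k\rho_j} \sm A)^{hV_j}.
\end{align*}
The groups act trivially on $A$, and the colimits are taken along $S^0 \to S^{\rho_j}$ in \emph{unlocalized} spectra.\footnote{This matters: for $K(n)$--local $A$ and $j \ge 1$, the $K(n)$--local colimits are zero.}
\end{definition}

\noindent Both are exact functors of $A$. The second is the geometric $V_j$--fixed point spectrum of the Borel theory $F(EV_{j+}, A)$, so that $\Phi_1(A) = A^{tC_p}$.

\begin{lemma}\label{Layers}
The spectrum $\Lambda_j(A)$ is a natural retract of $\Sigma^{-j} \Phi_j(A)$. If $A$ has height at most $n$ and $j \le n$, then $K(i)_* \Lambda_j(A) = 0$ for $i > n - j$.
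\end{lemma}
\begin{proof}
The case $j = 0$ is immediate. For $j \ge 1$, the space $\Sigma T_j^\diamond$ is a wedge of $j$--spheres on which $V_j$ acts trivially. Its $p$--local homology is the Steinberg module, which is a summand of $\Z_{(p)}[GL_j(\F_p)]$. As a spectrum with group action it is therefore a retract of $\Sigma^j \Sigma^\infty_+ GL_j(\F_p)$, and the first claim follows.

For the second, \cite[Theorem 1.3]{BHNNNS} provides, whenever $i > n-j$, a finite $V_j$--spectrum $F$ whose underlying spectrum is $K(n)$--acyclic and whose geometric fixed points $\Phi^{V_j} F$ are not $K(i)$--acyclic. We have $F(EV_{j+}, A) \sm F \simeq F(EV_{j+}, A \sm F) \simeq 0$. Hence $\Phi_j(A) \sm \Phi^{V_j} F \simeq 0$, and the K\"unneth formula finishes the proof.
\end{proof}

\begin{theorem}\label{Tower}
For $E_\infty$--rings $A$ of height at most $n$, there is a natural tower
\begin{center}
\begin{tikzcd}[column sep=1.8em]
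\Lambda_n(A) \arrow{d} & & \Lambda_1(A) \arrow{d} & \Lambda_0(A) \arrow[equal]{d} \\
\Gamma_A \simeq \Gamma_A^n \arrow{r} & \cdots \arrow{r} & \Gamma_A^1 \arrow{r} & \Gamma_A^0 = A
\end{tikzcd}
\end{center}
in which $\Lambda_j(A)$ is the fiber of $\Gamma^j_A \to \Gamma^{j-1}_A$. The composite $\S \xrightarrow{\eta} \Gamma_A \to A$ is the unit.
\end{theorem}
\begin{proof}
Let $\Pts^m(X)$ be the space of nonunital $E_\infty$--maps $(DX)_m \to A$. By Lemma~\ref{ArityCells}, we have $\Pts_A \simeq \lim_m \Pts^m$, and there are natural fiber sequences \[\Pts^m(X) \to \Pts^{m-1}(X) \to \Map(\Sigma^{-1} C_m(DX), A).\] The first stage is $\Pts^1(X) = \Omega^\infty(A \sm X)$, and $\eta$ projects to the Hurewicz map. Set $\Gamma^j_A = \partial \Pts^{p^j}$.

By parts (1) and (3) of Theorem~\ref{OddSpheres}, the maps $\Pts_A \to \Pts^{p^n}$ and $\Pts^{p^j - 1} \to \Pts^{p^{j-1}}$ are equivalences on odd spheres. So $\Gamma_A \simeq \Gamma^n_A$, and by part (2) the fiber of $\Gamma^j_A \to \Gamma^{j-1}_A$ is obtained by applying $\partial$ to \[X \mapsto \Omega^\infty F(\Sigma T_j^\diamond, X^{\sm p^j} \sm A)^{h\Aff_j}.\] The stabilization maps of this functor are induced by the diagonal $S^1 \to S^1 \sm S^{\rho_j}$, so the result is $\Lambda_j(A)$.
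\end{proof}

\section{Exotic maps and exotic equivalences}

We now read the tower in two ways: first to find classes in $\Gamma_A$ which do not come from $\S$, and then to find classes in $\S$ which die in $\Gamma_A$.

\subsection{An odd class in coheight one}

Let $\Ebar$ be the Lubin--Tate spectrum of the height $n$ Honda formal group over $\Fbar$. We need two facts about its homology one height down, which we prove in Appendix~\ref{CoheightAppendix}.

\begin{lemma}\label{CoheightOne}
Let $n \ge 2$.
\begin{enumerate}
\item The image of $K(n-1)_0 \S_{K(n)} \to K(n-1)_0 \Ebar$ is $\F_p \cdot 1$.
\item The class $1 \in K(n-1)_0 \Ebar^{tC_p}$ is nonzero.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{OddClass}
If $A$ has height $n \ge 2$, then $\eta\colon \S \to \Gamma_A$ fails to be surjective on $K(n)$--homology or on $K(n-1)$--homology.
\end{theorem}
\begin{proof}
By Lemma~\ref{Layers}, the map $\Gamma_A \to A$ is a $K(n)$--equivalence. Suppose that $\eta$ is surjective on $K(n)$--homology. Since $K(n)_* A \ne 0$, the unit of $A$ is then a $K(n)$--equivalence, and we obtain maps of $E_\infty$--rings \[A \to L_{K(n)} A \simeq \S_{K(n)} \to \Ebar.\] Abbreviate $K(n-1)$ to $K$. We will show that $K_{-1} \Gamma_A \ne 0$, which suffices because $K_* \S$ is even.

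The layers $\Lambda_j$ with $j \ge 2$ are $K$--acyclic, so there is a map of exact sequences
\begin{center}
\begin{tikzcd}
K_0 \Gamma_A \arrow{r} \arrow{d} & K_0 A \arrow["\delta"]{r} \arrow{d} & K_{-1} \Lambda_1(A) \arrow{r} \arrow{d} & K_{-1} \Gamma_A \arrow{d} \\
K_0 \Gamma_{\Ebar} \arrow{r} & K_0 \Ebar \arrow["\delta"]{r} & K_{-1} \Lambda_1(\Ebar) \arrow{r} & K_{-1} \Gamma_{\Ebar}.
\end{tikzcd}
\end{center}
The poset $T_1$ is empty, so $\Lambda_1(A) = \Sigma^{-1} \colim_k (S^{k\rho_1} \sm A)^{h\Aff_1}$. The unit of the term $k = 0$ gives a class $e_A \in K_{-1} \Lambda_1(A)$, natural in $A$. Restriction to $C_p \subseteq \Aff_1$ carries $e_{\Ebar}$ to the desuspension of the unit of $\Ebar^{tC_p}$, so $e_{\Ebar} \ne 0$ by Lemma~\ref{CoheightOne}(2).

Suppose that $e_A = \delta(z)$. By Lemma~\ref{CoheightOne}(1), the image of $z$ in $K_0 \Ebar$ is a multiple of $1$. The class $1$ lifts to $\Gamma_{\Ebar}$ by way of $\eta$, so it is killed by $\delta$. This forces $e_{\Ebar} = 0$, a contradiction. Hence $e_A$ has nonzero image in $K_{-1} \Gamma_A$.
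\end{proof}

To translate this back into a statement about spaces, we allow a map of algebras a generous notion of geometric origin.

\begin{definition}
An $A$--algebra map $A^X \to A^Y$ is \textit{geometric} if it is homotopic to $f^* (w^*)^{-1}$ for some maps of spaces \[Y \xrightarrow{f} Z \xleftarrow{w} X,\] where $w$ is both a $K(n)$--equivalence and an equivalence on $A$--cochains.
\end{definition}

\begin{corollary}\label{NotGeometric}
Let $A$ have height $n \ge 2$. For every $d$ there are an integer $k > d$, a $d$--connected finite complex $Y$, and an $A$--algebra map $A^{S^k} \to A^Y$ which is not geometric.
\end{corollary}
\begin{proof}
Choose $i \in \{n-1, n\}$ and a class in $K(i)_* \Gamma_A$ outside the image of $\eta$. Homology commutes with filtered colimits, so this class is represented by $g_* y$ for some pointed finite complex $Y$, some map $g\colon Y \to \Pts_A(S^k)$, and some reduced class $y \in K(i)_* Y$. After suspending, we may assume that $k > d$ and that $Y$ is $d$--connected.

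Suppose that the algebra map adjoint to $g$ is geometric. Then $g \simeq rf$, where $r = \Pts_A(w)^{-1} \circ \eta\colon Z \to \Pts_A(S^k)$ satisfies $rw \simeq \eta$. Since $i \ge 1$, Theorem~\ref{BousfieldThm} shows that $w$ is a $K(i)$--equivalence. Thus $g_* y = \eta_* w_*^{-1} f_* y$, contrary to our choice.
\end{proof}

\begin{corollary}\label{NoModel}
Let $n \ge 2$, let $H$ be one of $K(n)$, $T(n)$, or $E(n)$, and let $A$ be an $E_\infty$--ring, not assumed $p$--local, whose cochains invert $H$--equivalences of spaces. For every $d$, consider the cochain functor on the homotopy category of $H$--localizations of $d$--connected finite complexes. If $K(n)_* A \ne 0$, it is not full. If $K(n)_* A = 0$, it is not faithful.
\end{corollary}
\begin{proof}
Moore spaces at primes other than $p$ and finite complexes of type greater than $n$ are $H$--acyclic, so $A$ is $p$--local and has height at most $n$. If $K(n)_* A \ne 0$, we apply Corollary~\ref{NotGeometric}. An $H$--equivalence is a $K(n)$--equivalence, so every map $L_H Y \to L_H S^k$ induces a geometric map of algebras.

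If $K(n)_* A = 0$, take a $d$--connected pointed finite complex $Y$ of type $n$. The ring spectrum $A \sm Y \sm DY$ is $K(i)$--acyclic for all $0 \le i \le \infty$, so it vanishes by the nilpotence theorem~\cite{HopkinsSmith}. Hence $A^Y \simeq A$, although $L_H Y$ is not contractible.
\end{proof}

\subsection{A vanishing line}

We next specialize to $A = \S_{K(n)}$. When $(p-1) \nmid n$, the descent spectral sequence for this ring vanishes above filtration $n^2$. One might fear that assembling $n+1$ layers multiplies this bound by $n+1$, but each layer in fact adds only one to it.

\begin{theorem}\label{VanishingLine}
Suppose that $(p-1) \nmid n$, and let $F$ be a finite spectrum with cells in even dimensions. If $f\colon F \to \S$ has Adams--Novikov filtration greater than $n^2 + n$, then $\eta f\colon F \to \Gamma_{\S_{K(n)}}$ is null.
\end{theorem}
\begin{proof}
Let $E$ be Morava $E$--theory over $\F_{p^n}$, with extended stabilizer group $\mathbb G_n$, and form the cosimplicial $E_\infty$--ring $E^\bullet = L_{K(n)} E^{\sm(\bullet+1)}$. By the Hopkins--Ravenel theorem, its $\Tot$--tower is pro-constant with value $\S_{K(n)}$~\cite[Section 10]{Mathew}. Any exact functor preserves the limit of such a tower. Applying this to each $\Lambda_j$ gives $\Gamma_{\S_{K(n)}} \simeq \Tot \Gamma_{E^\bullet}$.

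We first claim that
\begin{equation}\label{LayerVanishing}
H^s\big([F, \Lambda_j(E^\bullet)]_*\big) = 0 \quad \text{for $s > n^2$}.
\end{equation}
By Lemma~\ref{Layers} we may replace $\Lambda_j$ with $\Phi_j$. Since $F$ is finite, we may then replace $\Phi_j$ with a single term $(S^{k\rho_j} \sm -)^{hV_j}$ having $k$ even. This functor is corepresented by the Thom spectrum $BV_j^{-k\rho_j}$, which has finite free $E$--cohomology and is therefore $K(n)$--locally dualizable~\cite[Theorem 8.6]{HS}. Let $W$ be the $K(n)$--local dual of $F \sm BV_j^{-k\rho_j}$. Our cosimplicial group is now $\pi_* L_{K(n)}(E^\bullet \sm W)$, and its cohomology is $H^*_c(\mathbb G_n; E^\vee_* W)$~\cite{BarthelHeard}. The Galois quotient of $\mathbb G_n$ contributes no higher cohomology~\cite[Lemma 1.32]{BobkovaGoerss}, and the stabilizer group itself has $p$--cohomological dimension $n^2$ because $(p-1) \nmid n$~\cite[Theorem 6.2.10]{RavenelGreen}. This proves \eqref{LayerVanishing}.

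Now combine the two filtrations diagonally, by setting \[Z_N := \lim_{\substack{s + j \le N \\ j \le n}} \Tot_s \Gamma^j_{E^\bullet}.\] The limit of this tower is $\Gamma_{\S_{K(n)}}$. The fiber of $Z_N \to Z_{N-1}$ is the sum of the total fibers at the newly added corners, namely \[\bigvee_{\substack{s+j = N \\ j \le n}} \Sigma^{-s} \mathcal N^s \Lambda_j(E^\bullet),\] where $\mathcal N^s$ denotes the normalized part of the $s$\textsuperscript{th} term. Apply $[F, -]_*$ to obtain a spectral sequence. Comparison with the analogous towers for the quotients $\Gamma^j$ gives a finite filtration of its $E_1$--complex. The graded pieces are the normalized complexes of $[F, \Lambda_j(E^\bullet)]_*$, shifted up by $j \le n$. By \eqref{LayerVanishing}, the $E_2$--page vanishes in filtrations above $N_0 = n^2 + n$. The spectral sequence therefore converges completely~\cite[IX.5]{BK}, and \[[F, \Gamma_{\S_{K(n)}}] \to [F, Z_{N_0}]\] is injective.

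Finally, $Z_{N_0}$ is built from $N_0 + 1$ fibers. Each of these is a retract of a homotopy $MU$--module, because the $E^s$ are complex orientable and $\Lambda_j$ is a colimit of function spectra. A map which becomes null after smashing with $MU$ annihilates every map into such a spectrum. Since $f$ factors through a composite of $N_0 + 1$ such maps, its image in $[F, Z_{N_0}]$ is zero.
\end{proof}

\subsection{Spaces with the same cochains}

An attaching map of high filtration is thus invisible to $K(n)$--local cochains. If it is detected at a lower height, it remains visible to the $K(n)$--local homotopy type.

\begin{lemma}\label{Realization}
Let $n$ and $f\colon F \to \S$ be as in Theorem~\ref{VanishingLine}, and suppose that $L_{K(h)} f$ is essential for some $1 \le h \le n$. For $k \gg 0$ there is a map of finite complexes $a\colon F' \to S^k$, representing a unit multiple of $\Sigma^k f$, such that \[X = S^k \cup_a CF' \quad \text{and} \quad Y = S^k \vee \Sigma F'\] have equivalent $\S_{K(n)}$--cochain algebras but inequivalent $K(n)$--localizations.
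\end{lemma}
\begin{proof}
Choose such a representative $a$. By Theorem~\ref{VanishingLine} and Remark~\ref{DerivativeFacts}, after further suspension the composite $\eta a\colon F' \to \Pts_{\S_{K(n)}}(S^k)$ is null. In other words, $a$ and the constant map induce homotopic $E_\infty$--maps on cochains. The spaces $X$ and $Y$ are the pushouts of these two maps along $F' \to *$, and cochains carry pushouts to pullbacks of $E_\infty$--rings. Hence $\S_{K(n)}^X \simeq \S_{K(n)}^Y$.

If $X$ and $Y$ had equivalent $K(n)$--localizations, then Theorem~\ref{BousfieldThm} would give an equivalence $L_{K(h)} Cf \simeq L_{K(h)}(\S \vee \Sigma F)$. Consider the composite \[\S_{K(h)} \to L_{K(h)} Cf \simeq L_{K(h)}(\S \vee \Sigma F) \to \S_{K(h)}.\] Since $K(h)_* F$ is even and $K(h)_* f = 0$, each of these maps is an isomorphism on even-degree $K(h)$--homology. The composite is therefore an equivalence. Its first map is then split, so $L_{K(h)} f$ is null, a contradiction.
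\end{proof}

It remains to supply $f$. There are two sources, of which the first is classical.

\begin{theorem}[{Hopkins--Miller, see~\cite{Nave}, \cite{RavenelArf}; cf.~\cite{OpenAI}}]\label{BetaPower}
For $p$ odd, the image of $\beta_1^{(p-1)^2}$ in $\pi_* E_{p-1}^{hC_p}$ is nonzero. In particular, this class is nonzero in $\pi_* \S_{K(p-1)}$. \qed
\end{theorem}

\noindent The second is less explicit, but its filtration grows exponentially with the height. We prove it in Appendix~\ref{ExponentAppendix}.

\begin{theorem}\label{Exponent}
Let $p$ be odd, $r \ge 1$, $h = r(p-1)$, and $1 \le N \le p^r$. The map $\MUbar^{\sm N} \to \S_{K(h)}$ is essential on some finite skeleton.
\end{theorem}

\begin{theorem}\label{SameCochains}
Let $p$ be odd, and suppose that either
\begin{enumerate}
\item $p \le n$ and $n^2 + n < 2(p-1)^2$, or
\item $n > 5(p-1)$ and $(p-1) \nmid n$.
\end{enumerate}
For every $d$ there are $d$--connected finite complexes $X$ and $Y$ such that $\S_{K(n)}^X \simeq \S_{K(n)}^Y$ as $E_\infty$--rings, but the spaces $L_{K(n)} X$ and $L_{K(n)} Y$ are not equivalent.
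\end{theorem}
\begin{proof}
In the first case $p - 1 < n < 2(p-1)$, so $(p-1) \nmid n$. The class $\beta_1^{(p-1)^2}$ has even degree and filtration at least $2(p-1)^2$. By Theorem~\ref{BetaPower}, Lemma~\ref{Realization} applies with $h = p-1$.

In the second case, put $r = \lfloor n/(p-1) \rfloor \ge 5$ and $N = n^2 + n + 2$. Then \[N \le (n+1)^2 \le (r+1)^2 (p-1)^2 \le p^r.\] The last inequality holds for $r = 5$ and all $p \ge 3$, and it persists as $r$ increases because $(7/6)^2 < 3$. Since $N$ is even and $\MUbar$ has only odd cells, the skeleta of $\MUbar^{\sm N}$ have only even cells. By Theorem~\ref{Exponent}, Lemma~\ref{Realization} applies with $h = r(p-1)$.
\end{proof}

\subsection{Comparison with the known models}

We explain how these results sit alongside Figure~\ref{KnownFig}.

\begin{remark}
By Theorem~\ref{Tower} and Lemma~\ref{Layers}, the map $\S \to \Gamma_{\S_{K(n)}}$ is a $K(n)$--equivalence. This agrees with the theorem of Behrens and Rezk~\cite{BR}, whose comparison map is built from the same space of points but records only its $v_n$--periodic part. At $n = 1$ the remaining layer has height $0$, where Theorem~\ref{BousfieldThm} does not apply. Our obstruction therefore does not arise in the setting of French's thesis~\cite{French}.
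\end{remark}

\begin{remark}
With coefficients in $\F_p$, the space of points of a simply connected space of finite type is the free loopspace of its $p$--completion~\cite[Section 4]{BRSurvey}. This too produces an unwanted class in degree $-1$, and extension of scalars to $\Fbar$ removes it. That remedy is unavailable at finite height. The first paragraph of the proof of Theorem~\ref{OddClass} shows that height $n$ already forces $L_{K(n)} A \simeq \S_{K(n)}$, which leaves no freedom with which to repair height $n-1$.
\end{remark}

\section{Some remaining questions}

Corollary~\ref{NoModel} covers all primes, all heights $n \ge 2$, and all admissible coefficients. Theorem~\ref{SameCochains} is narrower, and the tower itself is only partly understood.

\subsection{Other heights and primes}

We do not know whether $K(n)$--local cochains classify simply connected finite complexes up to $K(n)$--equivalence for the pairs $(p, n)$ outside Theorem~\ref{SameCochains}. For $n < p-1$ there is no lower positive height divisible by $p-1$, and a positive answer seems possible. For $(p-1) \mid n$, and so always at $p = 2$, it is the bound of Theorem~\ref{VanishingLine} that is missing. Our argument also says nothing about whether $T(n)$--local cochains distinguish the complexes that we construct.

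\subsection{Frobenius}

We did not identify the attaching map $A \to \Sigma \Lambda_1(A)$, since we only needed it to be natural and to kill the unit. We expect that it is the difference of the Tate-valued Frobenius and the canonical map. Yuan models integral homotopy types by adding a trivialization of Frobenius to spherical cochains~\cite{Yuan}, and it is natural to ask whether data of this kind repairs both of the failures found here.

\appendix
\section{Two calculations with Lubin--Tate spectra}

\subsection{Invariants in coheight one}\label{CoheightAppendix}

Here we prove Lemma~\ref{CoheightOne}. Its first part belongs to the circle of results developed by Torii~\cite{Torii}, and we include the short deduction from a theorem of Gross.

Let $K'$ be the $2$--periodic form of $K(n-1)$, with coefficients $\F_p[w^{\pm 1}]$, and put $L = K'_0 \Ebar$. This contains $K(n-1)_0 \Ebar$ as a summand. By Landweber exactness, $L$ classifies isomorphisms between the height $n-1$ Honda group and the universal deformation $\mathbf G$. The existence of such an isomorphism kills $p, u_1, \ldots, u_{n-2}$ and inverts $x = u_{n-1}$, so $L$ is an algebra over $\kappa = \Fbar(\!(x)\!)$.

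\begin{theorem}[{Gross~\cite[Theorem 3.5]{Gross}, see also~\cite[Section 2.3]{Torii}}]
The monodromy representation of the formal group $\mathbf G_\kappa$ is onto the height $n-1$ stabilizer group. Equivalently, $L$ is a field, Galois over $\kappa$ with that group. \qed
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{CoheightOne}]
The image in part (1) is fixed by the height $n$ stabilizer group $\mathcal O^\times$ and by $\operatorname{Gal}(\Fbar/\F_p)$. It is thus enough to show that $L^{\mathcal O^\times} = \Fbar$.

We begin with $\kappa$. If $\mathcal O^\times$ fixed a nonconstant element, it would fix some nonzero $y$ of positive valuation. By continuity it would fix $\Fbar(\!(y)\!)$, over which $\kappa$ is finite. Some open subgroup $U$ would then act trivially on $\Fbar[[x]]$, so its elements would lift to automorphisms of $\mathbf G$ over $\Fbar[[x]]$. But $U$ spans a $\Z_p$--module of rank $n^2$, while $\End(\mathbf G_{\Fbar[[x]]})$ embeds in the endomorphism ring of the geometric generic fiber, which has rank $(n-1)^2$. Hence $\kappa^{\mathcal O^\times} = \Fbar$. The minimal polynomial over $\kappa$ of an invariant element of $L$ has invariant coefficients, so such an element is algebraic over $\Fbar$ and lies in $\Fbar$.

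For part (2), the ring $\pi_0 \Ebar^{tC_p} = (\Ebar_0[[t]]/[p](t))[t^{-1}]$ is a localization of a finite free $\Ebar_0$--algebra, and hence is flat. This gives \[K'_0 \Ebar^{tC_p} \cong L \otimes_\kappa \mathcal O(\mathbf G[p]_\kappa)[t^{-1}],\] where $\mathbf G[p]_\kappa$ is the base change of the finite flat group scheme $\mathbf G[p]$. It has rank $p^n$, and its component at $t = 0$ has rank $p^{n-1}$. The displayed ring is therefore nonzero.
\end{proof}

\subsection{Maps of high filtration at heights divisible by $p-1$}\label{ExponentAppendix}

Here we prove Theorem~\ref{Exponent}. We will construct a $C_p$--equivariant module with a long gap in its homotopy groups, and show that a bound on Adams--Novikov filtration would make its unit a trace. Forming quotients by means of norms is a technique of Hill, Hopkins, and Ravenel~\cite{HHR}, of which we need only the Borel form.

Fix $p$ odd, $h = r(p-1)$, and $Q = p^r - 1$. Let $E$ be the Morava $E$--theory of the height $h$ Honda group over $\F_{p^h}$, so that \[E_* = W(\F_{p^h})[[u_1, \ldots, u_{h-1}]][u^{\pm 1}], \qquad |u| = 2,\] and write $\m$ for the maximal ideal of $E_0$. The field $\Q_p(\zeta_p, \zeta_Q)$ has degree $h$, so it embeds in the endomorphism algebra of the Honda group. The stabilizer group thus contains an element $g$ of order $p$ commuting with a cyclic subgroup $\mu$ of order $Q$. After conjugation, $\mu$ consists of Teichm\"uller units. It then acts on $u$ through a faithful character $\chi$ and on $u_i$ through $\chi^{1-p^i}$. Set $R = E^{h\mu}$. This is an $E_\infty$--ring with an action of $C_p = \langle g \rangle$, and $R_* = (E_*)^\mu$.

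\begin{lemma}\label{Cyclic}
Let $\mathfrak t = \m/(p, \m^2)$, and for $0 \le i < r$ let $\mathfrak t_i$ be the $\chi^{1-p^i}$--eigenspace. Each $\mathfrak t_i$ is a cyclic $\F_{p^h}[C_p]$--module.
\end{lemma}
\begin{proof}
The space $\mathfrak t_i$ has as a basis the $u_l$ with $l \equiv i \pmod r$. Its dimension is $p-1$ for $i \ne 0$ and $p-2$ for $i = 0$. Each of these $r$ summands of $\mathfrak t$ is therefore nonzero, and so has nonzero $C_p$--coinvariants.

The coinvariants $\mathfrak t/(g-1)\mathfrak t$ form the cotangent space of the special fiber of the fixed subscheme of $g$ in Lubin--Tate space. A deformation is fixed exactly when $g$ lifts to it. The lift is unique and satisfies the cyclotomic polynomial, because endomorphisms are determined by their reductions. The fixed subscheme is thus the deformation space of a formal $\Z_p[\zeta_p]$--module of height $r$. By~\cite[Proposition 4.2]{Drinfeld}, its ring of functions is a power series ring in $r-1$ variables over $W(\F_{p^h})[\zeta_p]$. Since $p$ is odd, the reduction of this ring modulo $p$ has an $r$--dimensional cotangent space. Hence each $\mathfrak t_i$ has one-dimensional coinvariants, and Nakayama's lemma applies.
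\end{proof}

\begin{lemma}\label{Gap}
There is a $C_p$--equivariant map of $R$--modules $R \to M$ such that $\pi_0 M$ is a nonzero quotient of the local ring $R_0$ and $\pi_t M = 0$ for $-p^r < t < 0$.
\end{lemma}
\begin{proof}
For $1 \le i < r$, lift a generator of $\mathfrak t_i$ to a $\mu$--eigenvector $x_i \in \m$, and put $z_i = x_i u^{p^i - 1} \in \pi_{2p^i - 2} R$. Give $R^{\sm p}$ the cyclic action. It is the free equivariant $E_\infty$--ring on the underlying ring of $R$, so it has an equivariant counit map to $R$. Define \[M := R \sm_{R^{\sm p}} \big(R/(z_1, \ldots, z_{r-1})\big)^{\sm p}.\] The underlying module of $M$ is the Koszul complex on the classes $g^j z_i$, for $1 \le i < r$ and $0 \le j \le p-1$.

Let $M'$ be the Koszul complex on those classes with $j \le p-2$. By Lemma~\ref{Cyclic}, the corresponding elements $g^j x_i$, together with $p$ and $u_r, u_{2r}, \ldots, u_{(p-2)r}$, form a regular system of parameters for $E_0$. The group $\mu$ fixes these remaining parameters. Base changing to $E$ and taking $\mu$--invariants therefore gives \[\pi_* M' \cong W(\F_{p^h})[[u_r, \ldots, u_{(p-2)r}]][u^{\pm Q}].\] This is a quotient of $R_*$, concentrated in degrees divisible by $2Q \ge p^r$.

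The cofiber of $M' \to M$ is built from modules $\Sigma^d M'$ with \[2p - 1 \le d \le \sum_{i=1}^{r-1} (2p^i - 1) \le p^r - p.\] It thus has no homotopy in degrees $-p^r \le t \le 1$, and the claims for $M$ follow from those for $M'$.
\end{proof}

Write $a\colon S^0 \to B$ for the cofiber of $C_{p+} \to S^0$.

\begin{lemma}\label{Trace}
If $Z$ is a module over $R' = L_{K(h)}(R \sm MU)$ in spectra with $C_p$--action, then $a \sm Z$ is equivariantly null.
\end{lemma}
\begin{proof}
We have $\pi_0 L_{K(h)}(E \sm MU) = E_0[b_1, b_2, \ldots]^\wedge_\m$, where the $b_i$ are the coefficients of a universal change of coordinate. As an automorphism of the Honda group, $g$ has the form $T + cT^{l+1} + \cdots$ for some $l \ge 1$ and $c \ne 0$. It follows that $g b_l \equiv b_l \pm c \pmod \m$, and hence \[\sum_{j=0}^{p-1} g^j(b_l^{p-1}) \equiv \sum_{j=0}^{p-1} (b_l + jc)^{p-1} \equiv -c^{p-1} \pmod \m.\] This trace is a unit. Dividing by it and averaging over $\mu$ gives a class in $\pi_0 R'$ with trace $1$. Such a class determines an equivariant $R'$--module map $R' \to C_{p+} \sm R'$ whose composite with the fold map is an equivalence. The fold map is thus split, and it stays split after smashing over $R'$ with $Z$.
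\end{proof}

\begin{proof}[Proof of Theorem~\ref{Exponent}]
Suppose that $\MUbar^{\sm N} \to \S_{K(h)}$ is null on every finite skeleton. The Brown--Comenetz dual $\widehat I$ of the monochromatic sphere is $K(h)$--locally invertible~\cite[Theorem 10.2]{HS}. Hence $\S_{K(h)} \simeq F(\widehat I, \widehat I)$ is itself a Brown--Comenetz dual and receives no essential phantom maps. So our map is null.

It follows that $\S_{K(h)}$ is a retract of the $K(h)$--localized cofiber of $\MUbar^{\sm N} \to \S$. That cofiber is built from the $N$ spectra $MU \sm \MUbar^{\sm s}$ with $0 \le s < N$. After smashing with $R$ and localizing, we find that $R$ is an equivariant retract of a spectrum built from $N$ modules over $R'$. By Lemma~\ref{Trace} and induction on the number of modules, $a^{\sm N} \sm R$ is equivariantly null.

The stable fiber of $a^{\sm N}$ is $J_+ \to S^0$, where $J$ is the $N$--fold join of $C_p$, a finite free $C_p$--complex of dimension $N-1$. The unit of $R$ therefore lifts equivariantly to $J_+ \sm R$, and its image in $M$ lifts to a class in $\pi_0 (J_+ \sm M)^{hC_p}$. Each equivariant $s$--cell of $J$ contributes a copy of $\Sigma^s M$ to this spectrum. Because $N \le p^r$, Lemma~\ref{Gap} gives $\pi_0 \Sigma^s M = 0$ for $0 < s \le N-1$. Our class thus comes from the $0$--skeleton of $J$, which is to say that $1 \in \pi_0 M$ is a trace. But $\pi_0 M$ is a local ring whose residue field has characteristic $p$ and trivial $C_p$--action, so every trace lies in its maximal ideal. This is a contradiction.
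\end{proof}

\end{document}
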